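\documentclass{article}
\usepackage{natbib}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\providecommand{\keywords}[1]{\textbf{\textit{Keywords:}} #1}
\providecommand{\subclass}[1]{\textbf{\textit{AMS subject classification:}} #1}
\def\Z{\mathbb Z}
\def\D{\mathcal D}
\def\s{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Sliding medians and the two-region inversion distance\\ for circular genomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When a circular genome evolves by inversions of two neighbouring regions, the distance between two arrangements can be computed in the affine symmetric group. This rests on a theorem of Egri-Nagy, Gebhardt, Tanaka and Francis: a balanced lift of a circular permutation that has minimum length among all lifts sends every point to the nearest available image. We give a short, self-contained proof. Minimality places the median of each window of the lift between the first and last entries of that window. The median cannot decrease as the window slides, and taking a mean then gives the theorem. The argument compares the lift only with those obtained by changing a single entry, and we show that this weaker form of minimality is equivalent to the conclusion.
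\end{abstract}

\keywords{inversion distance, circular permutation, affine symmetric group, length function, median}

\subclass{20B35, 20F55, 05A05, 92D15}

\tableofcontents

\section{Introduction}

Related bacteria often carry the same regions of DNA in different orders around their chromosomes. The least number of inversions that accounts for the difference has served as a measure of evolutionary distance since the work of \citet{Watterson}. There is evidence that short inversions are favoured \citep{Darling}, and this led \citet{EGTF} to study a model in which an inversion can only exchange two neighbouring regions. They computed the distance in this model by lifting permutations of the circle to periodic permutations of the integers, whose length is given by a formula of \citet{Shi}. A permutation has infinitely many lifts, so one has to know which to use. Their main result (Theorem~3.16 of that paper) supplies the answer: in a balanced lift of minimum length, each region takes the shortest route to its destination.

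The original proof has two stages. The first shows that crossing numbers in a minimal lift lie in $\{-1,0,1\}$, by establishing transitivity rules for them and then shifting suitable sets of strands to remove the extreme values. The second uses winding numbers and nett crossings in diagrams to compare a strand with its possible replacements. Another route goes through the earlier work of \citet{Jerrum}, who characterised shortest sequences of swaps on a circle with fixed positions. That characterisation has its own proof to be paid for, and a comparison of strands is still needed afterwards (see Section~\ref{s:discussion}).

In this paper we show that both stages can be replaced by an observation about medians. We keep three things from \citet{EGTF}: the lifting, the use of Shi's formula, and the idea of testing minimality by moving one image. The new step is to apply the test at both ends of every window, and to connect the outcomes through the median of the window. No extremal choice, shifting of sets of strands or diagram is required.

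We first recall the model (Section~\ref{s:model}). The theorem is proved in Section~\ref{s:lifts}, as Theorem~\ref{t:main}. Its only prerequisite is Shi's formula, of which we include a proof. We then derive the distance algorithm and a converse (Section~\ref{s:consequences}), and finish by comparing the argument with earlier ones.

\section{Circular genomes and two-region inversions}\label{s:model}

\subsection{The model}

Fix $n\ge2$. An arrangement of $n$ regions, or \emph{circular permutation}, is a bijection $s$ of $\Z/n\Z$, where $s(i)$ is the region in position $i$. Products are compositions of functions. A \emph{two-region inversion} replaces $s$ by $ss_i$, where $s_i$ is the transposition of $i$ and $i+1$ modulo $n$.

Let $\D_n$ be the dihedral group of maps $i\mapsto k\pm i$. The elements of the coset $s\D_n$ describe the same genome in different \emph{frames of reference}. The \emph{inversion distance} $d(s)$ is the least number of two-region inversions that carry $s$ into $\D_n$.

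\subsection{Frames of reference: an illustrative example}\label{s:example}

Take $s=[3,4,1,2,5]$. Four of the regions are two steps from their places in $[1,2,3,4,5]$, and an inversion moves two regions by one step each, so reaching that list takes at least four inversions. On the other hand, two inversions suffice to reach the same circle in another frame:
\[
[3,4,1,2,5]\;\longrightarrow\;[3,4,1,5,2]\;\longrightarrow\;[3,4,5,1,2].
\]
The lifts considered next must therefore allow for rotation of the circle.

\section{Minimal lifts of circular permutations}\label{s:lifts}

This section contains the whole proof. We set up windows and their means in Section~\ref{s:affine}, recall how to read the length from any window in Section~\ref{s:length}, and prove the theorem in Section~\ref{s:main}. Throughout, we write
\[
h=\frac{n-1}{2}.
\]

\subsection{The extended affine symmetric group}\label{s:affine}

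\begin{definition}
An \emph{extended affine permutation} is a bijection $\s:\Z\to\Z$ with $\s(i+n)=\s(i)+n$ for all $i$. It is a \emph{lift}, or \emph{representative}, of the circular permutation obtained by reducing it modulo $n$. Its \emph{windows} are the lists
\[
W_i=[\s(i),\s(i+1),\dots,\s(i+n-1)]\qquad(i\in\Z).
\]
We call $\s$ \emph{balanced}, or an \emph{affine permutation}, if the entries of $W_1$ add up to $n(n+1)/2$.
\end{definition}

The entries of a window are distinct modulo $n$, and any one window determines $\s$. Adding a multiple of $n$ to one entry, and extending periodically, gives another lift of the same circular permutation.

Sliding from $W_i$ to $W_{i+1}$ removes the entry $\s(i)$ and brings in $\s(i)+n$, which raises the mean by $1$. Hence
\begin{equation}\label{e:mean}
\text{if $\s$ is balanced, then $W_i$ has mean $i+h$ for every $i$.}
\end{equation}

Let $\tau(i)=i+1$, and let $\tilde s_i$ exchange $i+kn$ with $i+1+kn$ for all $k\in\Z$. Replacing $\s$ by $\s\tilde s_i$ will be called a \emph{swap}. It exchanges the first two entries of $W_i$, and so preserves balance.

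\begin{definition}
The \emph{length} $\ell(\s)$ is the least number of swaps that turn $\s$ into a power of $\tau$. A lift is \emph{minimal} if no lift of the same circular permutation, balanced or not, has smaller length.
\end{definition}

Unbalanced lifts take part in the comparison, as they do in \citet{EGTF}. They account for the rotated frames, since each becomes balanced on multiplication by a power of $\tau$, with no change of length. They cannot be left out: for $n=3$, the lift with $W_1=[3,1,2]$ is shortest among the balanced lifts of its $3$-cycle, yet it does not send $1$ to the nearest available image,~$0$.

\subsection{Length in an arbitrary window}\label{s:length}

The following formula is due to \citet[Lemma~4.2.2]{Shi}; see also \citet[Section~8.3]{BB}. We include the standard argument for completeness.

\begin{lemma}[Shi]\label{l:shi}
For every extended affine permutation $\s$ and every $i\in\Z$,
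\begin{equation}\label{e:shi}
\ell(\s)=\sum_{i\le j<k<i+n}\left|\left\lfloor\frac{\s(k)-\s(j)}{n}\right\rfloor\right|.
\end{equation}
\end{lemma}

\begin{proof}
None of the quotients is an integer. Sliding the window replaces each quotient $x=(\s(k)-\s(i))/n$ by $1-x$, and $\lfloor1-x\rfloor=-\lfloor x\rfloor$, so the sum $L$ on the right does not depend on $i$. Exchanging the first two entries of $W_i$ negates their quotient and permutes the others. It therefore lowers $L$ by $1$ if $\s(i)>\s(i+1)$, and raises $L$ by $1$ otherwise. Powers of $\tau$ have $L=0$, so at least $L$ swaps are needed. Conversely, make swaps that lower $L$ for as long as possible. The process ends at an increasing bijection of $\Z$, that is, at a power of $\tau$, and so takes exactly $L$ swaps.
\end{proof}

\subsection{Minimal lifts take shortest routes}\label{s:main}

We can now prove the theorem of \citet{EGTF}. The median of a list of even length is, as usual, the average of its two middle values.

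\begin{theorem}\label{t:main}
Let $\s$ be a balanced minimal lift of a circular permutation. Then
\[
|\s(i)-i|\le\frac{n-1}{2}\qquad\text{for all } i\in\Z.
\]
In particular, $\s(i)$ is strictly closer to $i$ than any other integer congruent to $\s(i)$ modulo $n$.
\end{theorem}

\begin{proof}
Let $m_i$ be the median of $W_i$.

\smallskip
\emph{Step 1: the median lies between the ends of the window.}
Subtract $n$ from the first entry of $W_i$. In \eqref{e:shi}, the $n-1$ floors with $j=i$ each go up by $1$, and the others are unchanged. The absolute value of such a floor falls by $1$ if $\s(k)<\s(i)$, and rises by $1$ otherwise. The length cannot fall, so
\begin{equation}\label{e:half}
\text{at most $h$ entries of $W_i$ are smaller than $\s(i)$.}
\end{equation}
Adding $n$ to the last entry shows in the same way that at most $h$ entries are larger than the last. Therefore
\begin{equation}\label{e:median}
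\s(i)\le m_i\le\s(i+n-1)\qquad\text{for all } i.
\end{equation}

\smallskip
\emph{Step 2: slide the window.}
Sliding replaces one entry by a larger one, so $m_i\le m_{i+1}$. For $k\ge i$, two applications of \eqref{e:median} now give
\begin{equation}\label{e:slide}
\s(i)\le m_i\le m_{k+1}\le\s(k+n)=\s(k)+n.
\end{equation}

\smallskip
\emph{Step 3: take the mean.}
Add $n$ to every entry of $W_i$ that is smaller than $\s(i)$. By \eqref{e:slide} we obtain $n$ distinct integers, all at least $\s(i)$, so their mean is at least $\s(i)+h$. The mean was $i+h$ by \eqref{e:mean}, and it has risen by at most $h$ by \eqref{e:half}. Hence $\s(i)\le i+h$.

\smallskip
The reflection that replaces $\s$ by $j\mapsto-\s(-j)$ preserves length, balance and congruence modulo $n$. The bound just proved therefore applies to the reflected lift, and at $j=-i$ it reads $\s(i)\ge i-h$. Finally, any other integer congruent to $\s(i)$ is at distance at least $n-h>h$ from $i$.
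\end{proof}

\section{Application and a converse}\label{s:consequences}

Nothing in this section is needed for Theorem~\ref{t:main}. We first recover the algorithm for which the theorem was designed, and then determine exactly how much minimality its conclusion expresses.

\subsection{Computing the inversion distance}

For a circular permutation $t$, let $\hat t$ be a lift in which each $\hat t(i)$, for $1\le i\le n$, is as close to $i$ as possible. Ties may be broken arbitrarily.

\begin{corollary}[\citealp{EGTF}]\label{c:distance}
For every circular permutation $s$,
\[
d(s)=\min_{t\in s\D_n}\ell(\hat t).
\]
Thus $d(s)$ can be computed with $O(n^3)$ arithmetic operations.
\end{corollary}

\begin{proof}
Conjugation by $\D_n$ permutes the $s_i$. It follows that $d$ is constant on $s\D_n$, and that $d(s)$ is the least length of a word in the $s_i$ whose product lies in $s\D_n$.

If $\s$ is any lift of any $t\in s\D_n$, then the swaps that turn $\s$ into a power of $\tau$ reduce modulo $n$ to inversions that turn $t$ into a rotation. So $d(s)\le\ell(\s)$.

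Now take a word of length $d(s)$ with product $t\in s\D_n$, and replace each $s_i$ by $\tilde s_i$. This gives a balanced lift $\s$ of $t$ with $\ell(\s)\le d(s)$. By the previous paragraph $\s$ is minimal and has length $d(s)$, and by Theorem~\ref{t:main} it equals $\hat t$.

There are at most $2n$ frames, and for each of them \eqref{e:shi} has $\binom n2$ terms.
\end{proof}

\subsection{Locally minimal lifts}

Call a lift \emph{locally minimal} if its length cannot be reduced by adding $n$ or $-n$ to one entry of a window.

\begin{proposition}\label{p:converse}
An affine permutation $\s$ is locally minimal if and only if $|\s(i)-i|\le h$ for all $i$.
\end{proposition}

\begin{proof}
The proof of Theorem~\ref{t:main} used only local minimality, which is preserved by the reflection. This gives one direction.

For the other, assume the bound, fix $i$, and put $b=i+\lfloor h\rfloor$. All entries of $W_i$ lie strictly between $b-n$ and $b+n$. Suppose that $a$ of them are at most $b$, and add $n$ to each of these. The resulting integers are $b+1,\dots,b+n$, so comparing means gives $i+h+a=b+1+h$, that is, $a=\lfloor h\rfloor+1$. Since $\s(i)$ is one of the $a$ entries, \eqref{e:half} holds. By the count in Step~1, subtracting $n$ from $\s(i)$ does not reduce the length. By reflection, neither does adding $n$.
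\end{proof}

Local minimality is strictly weaker than minimality. For the arrangement of Section~\ref{s:example}, the lift with $W_1=[3,4,1,2,5]$ is locally minimal by Proposition~\ref{p:converse} and has length $4$, while the lift with $W_1=[3,4,6,7,5]$ has length $2$. This is why Corollary~\ref{c:distance} has to search through the frames.

\section{Discussion}\label{s:discussion}

The main obstacle in Theorem~\ref{t:main} is that changing one image by $n$ only counts the entries lying above and below it. It does not record how far away they are. Some further argument must exclude strands that cross each other repeatedly. \citet{EGTF} do this by shifting whole sets of strands. Here it is done by the single line \eqref{e:slide}, which follows from the counts themselves once they are known in every window.

The closest other work is that of \citet{Jerrum}, summarised by \citet{ZBSY}. In a fixed frame, a shortest sorting sequence swaps no pair twice, and the nett displacements of any two regions differ by at most $n$. Granted this, a region of greatest displacement $D$ crosses exactly $D$ others. Sending it the other way round would give it $n-1-D$ crossings, so $D\le h$ in a minimal lift. This is a short deduction, but it leaves the obstacle inside Jerrum's theorem, whose criterion concerns rerouting two regions at once. Our argument uses neither that theorem nor an analysis of the swaps in a shortest sequence. It also applies to locally minimal lifts, which need not be minimal.

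Related extremal questions have been settled by different methods. The greatest number of swaps needed is $\lfloor n^2/4\rfloor$ in a fixed frame \citep{ZBSY} and $\lfloor(n-1)^2/4\rfloor$ up to rotation \citep{AAR}. For a different metric on cyclic arrangements, \citet{ABR} characterise shortest coset representatives by moving the first entry of a permutation to the end, a calculation similar in spirit to our Step~1.

\end{document}
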